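# Exact Uniform Sampling by a Quantum Random Walk on a Large Circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a fixed time, the continuous-time quantum walk on a circle can be exactly uniform only with three or four nodes. We prove that on every sufficiently large circle, one measurement at a suitably distributed random time gives the exactly uniform distribution. The time required depends on the parity of the number $N$ of nodes. For odd $N$ the shortest time window has length $\Theta(N)$. For even $N$ it is finite but at least $N^{4/3-o(1)}$. A phase $i$ on one bond of an even circle restores the order $\Theta(N)$.

## I. Introduction

Sampling from a uniform distribution is a basic use of random walks, and a natural test for their quantum versions [1]. Du *et al.* [2] showed, in theory and in an NMR experiment, that the quantum continuous-time random walk (CTRW) on a circle of four nodes becomes exactly uniform in finite time. The classical walk never does. Ahmadi *et al.* [3] conjectured that this happens on no larger circle. The even and prime cases were proved in Ref. [4]. The general case has now been derived from Schanuel's conjecture, a proof of which was recently announced [5,6]. Arbitrarily good approximation is possible when the number of nodes is an odd prime or its square [4,7], and impossible when it is even and at least six [5].

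Larger circles therefore call for a random measurement time. Uniformly distributed times were studied in Refs. [8,9], but the long-time average of the CTRW on a circle is not uniform. With repeated measurements, Richter [10] reached error $\epsilon$ in time $O(N\log(1/\epsilon))$. Baptista, Coutinho and Marques [11] proposed choosing the distribution of the time so that the error is zero, and did so for several small graphs. The closest work to ours is that of Kang [12], who treated paths whose number of nodes plus one is a prime, twice a prime or a power of two. His existence proof uses a dense flow on a torus and gives no bound on the time.

In this paper we obtain zero error, with one measurement, on all sufficiently large circles. On odd circles we do so in linear time, which is optimal. On even circles we show that linear time is impossible, because two wave fronts interfere at the node opposite the origin, and that a magnetic flux removes this obstruction. Convexity and vanishing sums of roots of unity, which we use in Sec. IV B, were applied to paths in Ref. [12]. Our results are analytical and use no transcendence theory.

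## II. Quantum CTRW on a Circle with $N$ Nodes

Label the nodes by $\mathbb Z_N$ and let
$$H=\gamma\sum_j\Big(2|j\rangle\langle j|-e^{i\Phi/N}|j+1\rangle\langle j|-e^{-i\Phi/N}|j\rangle\langle j+1|\Big).$$
The usual walk has $\Phi=0$. A flux $\Phi$ gives a chiral walk [13], and is equivalent to a phase $e^{i\Phi}$ on a single bond. We set $\gamma=1$ and start at node $0$. By translation invariance, the results hold for every starting node.

Put $\omega=e^{2\pi i/N}$ and $\lambda_k=2\cos\frac{2\pi k+\Phi}{N}$. Up to a global phase, the amplitudes and probabilities are
$$\psi_j(t)=\frac1N\sum_k e^{it\lambda_k}\omega^{-jk},\qquad P_j(t)=|\psi_j(t)|^2 .$$
Let $T_N$ be the infimum of all $T$ for which some random time $t\in[0,T]$ satisfies $\mathbb E\,P_j(t)=1/N$ for every $j$.

For the classical walk there is no such $T$. Its first Fourier coefficient is $e^{-4t\sin^2(\pi/N)}$, which is always positive and becomes small only after a time of order $N^2$.

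**Theorem.**

(a) *Let $N$ be odd and $\Phi=0$, or let $N$ be even and $\Phi=\pi/2$. There is an absolute constant $C$ such that, for all sufficiently large $N$,*
$$\frac{\pi^2}{32}N-C\le T_N\le CN .$$

(b) *Let $N$ be even and $\Phi=0$. For every $\delta>0$ and all sufficiently large $N$,*
$$N^{4/3-\delta}\le T_N<\infty .$$

To prove this we pass to Fourier coefficients. Put $\tau=4t$, $n=\lfloor N/2\rfloor$ and $x_s=\sin(\pi s/N)$. Then
$$\hat P_s:=\sum_jP_j\omega^{js}=\frac1N\sum_ke^{it(\lambda_{k+s}-\lambda_k)}=\frac1N\sum_k\cos\Big(\tau x_s\sin\frac{2\pi k+\pi s+\Phi}{N}\Big).\tag{1}$$
The imaginary part cancels because, in each of our cases, the inner sines are symmetric about zero. Exact uniformity means $\mathbb E\hat P_s=0$ for $1\le s\le n$. By Carathéodory's theorem, a random time with this property can be replaced by one in the same window that takes at most $n+1$ values.

In case (a), the angles in Eq. (1) and their negatives cover the values $(\pi k+\Phi)/N$ equally often modulo $\pi$. Hence
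$$\hat P_s=g(\tau x_s),\qquad g(w)=\frac1N\sum_{k=0}^{N-1}\cos(wy_k),\qquad y_k=\sin\frac{\pi k+\Phi}{N}.\tag{2}$$
In case (b), the Jacobi–Anger expansion in Bessel functions gives
$$\hat P_s=g_\pm(\tau x_s),\qquad g_\pm(w)=J_0(w)+2\sum_{m\ge1}(\pm1)^mJ_{mN}(w),\tag{3}$$
with the sign $(-1)^s$. Having two functions here, rather than one, causes the difference between the two cases.

Below, $N$ is large, and $c,C$ denote positive constants independent of $N$ that may change from line to line.

## III. Exact Sampling in Linear Time

This section proves part (a).

### A. Lower bound

Take a finitely supported $\tau\le L$ that gives uniformity, and put $G(z)=\mathbb E\,g(\tau z)$. This is an even exponential polynomial with nonnegative coefficients and frequencies in $[-L,L]$. It vanishes at $\pm x_s$.

The function $u=\log|G|$ satisfies $u(x+iy)\le u(iy)$. As $y\to\infty$, $\partial_yu$ tends to the largest frequency, uniformly in $x$. Following Littlewood's method of counting zeros, apply Green's identity on $|y|\le Y$ with the weight $(a-|x|)_+$, where $a=4/\pi$:
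$$4\pi\sum_{s=1}^n(a-x_s)\le\int_{-Y}^{Y}\big[u(a+iy)+u(-a+iy)-2u(iy)\big]dy+2La^2+o(1)$$
as $Y\to\infty$. The integral is nonpositive and the sum is $N/\pi+O(1)$. Thus $L\ge\pi^2N/8-C$, which is the stated bound on $T_N$.

### B. Two correction procedures

For a real function $d$ on $[0,\infty)$ write $G_d(z)=\int d(\tau)g(\tau z)\,d\tau$. We need a nonzero $d\ge0$, supported in $[0,CN]$, with $G_d(x_s)=0$ for $1\le s\le n$. We first show how to remove errors by signed corrections.

For odd $m$ let $S_m(x)=\sin(m\arcsin x)$, a Chebyshev polynomial up to sign. Put $S=S_N$ for odd $N$ and $S=(S_{N-1}+S_{N+1})/2$ for even $N$. Then $S$ has degree $2n+1$ and zeros $0,\pm x_s$. Also $S'(0)=N$ and $|S'(x_s)|\ge N$. From $|S_m(z)|\le e^{m|\operatorname{Im}\arcsin z|}$ we get
$$|S(z)|\le e^{(N+1)|z|},\qquad |S(x+iy)|\le e^{1.25(N+1)|y|}\quad(|x|\le0.6).\tag{4}$$

**Lemma 1.** *There is an absolute $K_0\ge1$ such that, for any real $e_1,\dots,e_n$, some $d$ supported in $[0,N]$ has $G_d(x_s)=e_s$ and $|d|\le e^{K_0N}\max|e_s|$.*

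*Proof.* By convex separation it suffices to show that $\int_0^N|u|\ge e^{-K_0N}$ whenever $u(\tau)=\sum a_sg(\tau x_s)$ and $\sum|a_s|=1$.

The even polynomial $2x_s^2S(x)/[x(x^2-x_s^2)S'(x_s)]$ has degree $2n-2$ and equals $\delta_{rs}$ at $x_r$. By Eq. (4) on $|x|=2$, its coefficients are at most $e^{CN}$. Hence $|\sum_r a_rx_r^{2j}|\ge e^{-CN}$ for some $j<n$. Jensen's inequality gives $|g^{(2j)}(0)|\ge2^{-j}$. So the coefficient of $w^{2j}$ in $u(Nw)$ has modulus at least $e^{-CN}$.

The coefficient of $w^k$ has modulus at most $N^k/k!$. Truncation at degree $DN$, with $D\ge6$, therefore costs at most $2(e/D)^{DN}$ on $[0,1]$. Each coefficient of a polynomial of degree $p\ge1$ is at most $e^{Cp}$ times its $L^1[0,1]$ norm, by expansion in Legendre polynomials. Thus
$$\int_0^1|u(Nw)|\,dw\ge e^{-CN-CDN}-2(e/D)^{DN},$$
with $C$ independent of $D$. A large constant $D$ completes the proof. ∎

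Put $\sigma=e^{-(K_0+3)N}$. Lemma 1 removes errors of size $O(\sigma)$ by a correction of size $O(e^{-3N})$.

Larger errors can be removed when they are analytic. Let $\Omega_\beta$ be the set of complex numbers within distance $\beta$ of $[-5/4,5/4]$, and let $\|\cdot\|_\beta$ be the supremum norm on it. For even entire $\varphi$ define
$$B\varphi(z)=\frac1N\sum_k\varphi(zy_k),\qquad B_\infty\varphi(z)=\frac1\pi\int_0^\pi\varphi(z\sin\theta)\,d\theta .$$
If $\varphi$ is the cosine transform of $d$, then $G_d=B\varphi$. The standard estimate for the periodic trapezoidal rule [14] gives, for every $\alpha>0$,
$$|B\varphi(z)-B_\infty\varphi(z)|\le\frac{2}{e^{2N\alpha}-1}\max_{\theta\in\mathbb R}|\varphi(z\sin(\theta+i\alpha))|.\tag{5}$$

**Lemma 2.** *For every $K$ there are constants $A\ge4$ and $C_1\ge2$ with the following property. Fix $\beta>0$ with $A\beta^2\le1$, and let $N$ be large. If $F$ is even, entire, real on $\mathbb R$, and bounded by $e^{KN}$ on $|z|\le4$, then some $d$ supported in $[0,C_1N]$ has $G_d(x_s)=F(x_s)$ for $1\le s\le n$, and*
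$$|d(\tau)|\le N^2\|F\|_\beta\,e^{A\beta^2N-\beta\tau}+e^{-N}.\tag{6}$$

*Proof.* Choose $D=D(K)$ so that the Taylor polynomial $p$ of $F$ of degree $DN$ is within $\sigma$ of $F$ on $|z|\le2$.

We first invert $B$ on even polynomials of degree at most $DN$, for any fixed $\beta\le1/2$. The set $\Omega_\beta$ is the unit ball of a real norm on $\mathbb C$. For $z\in\Omega_\beta$, the point
$$z\sin(\theta+i\alpha)=z\sin\theta\cosh\alpha+iz\cos\theta\sinh\alpha$$
has norm at most $(\cosh^2\alpha+C_\beta\sinh^2\alpha)^{1/2}$. So it lies within $O_\beta(\alpha^2)$ of $\Omega_\beta$. Since $\Omega_\beta$ is a union of discs of radius $\beta$, our polynomials exceed their norm there by a factor at most $e^{C_\beta DN\alpha^2}$. Equation (5), with a small fixed $\alpha$, shows that $B-B_\infty$ has exponentially small operator norm in $\|\cdot\|_\beta$.

One checks on monomials that
$$B_\infty^{-1}p(z)=\frac{d}{dz}\Big[z\int_0^{\pi/2}p(z\sin\theta)\sin\theta\,d\theta\Big].$$
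By Bernstein's inequality on discs, this operator has norm $O_\beta(N)$. A Neumann series gives the same bound for $B^{-1}$. Thus $\varphi=B^{-1}p$ satisfies $\|\varphi\|_\beta\le C_\beta N(\|F\|_\beta+\sigma)$. The case $\beta=1/2$, together with the degree bound, gives $|\varphi(z)|\le e^{K_1N(1+|z|)}$ everywhere, with $K_1=K_1(K)$.

Next we cut $\varphi$ off with
$$\chi(z)=\sqrt{AN/\pi}\int_{-9/8}^{9/8}e^{-AN(z-w)^2}dw .$$
This function satisfies $|\chi(x+iy)|\le\exp\big(ANy^2-AN(|x|-9/8)_+^2\big)$, and $|1-\chi|\le2e^{-AN/64}$ on $[-1,1]$. The real function $d_0(\tau)=\pi^{-1}\int_{\mathbb R}\varphi(x)\chi(x)e^{i\tau x}dx$ has cosine transform $\varphi\chi$. For large $A=A(K)$ we have $|\varphi(1-\chi)|\le\sigma$ on $[-1,1]$, and shifting the contour gives
$$|d_0(\tau)|\le e^{ANy^2-y\tau}\Big(\max_{|x|\le5/4}|\varphi(x+iy)|+\sigma\Big),\qquad0\le y\le1.\tag{7}$$

Taking $y=1$ shows that $\int_{C_1N}^\infty|d_0|\le\sigma$ for some $C_1=C_1(K)$. After truncating $d_0$ there, $|G_{d_0}-F|\le3\sigma$ on $[-1,1]$. Lemma 1 removes this error at the points $x_s$. Taking $y=\beta$ in Eq. (7) gives Eq. (6). ∎

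### C. Construction of the time distribution

*First, we solve the problem with $J_0$ in place of $g$.* We claim that
$$F_*(r)=\frac{S(r)}{Nr}\,e^{-Nr^2}$$
is the characteristic function of a rotation-invariant distribution in $\mathbb R^3$. Since $F_*(0)=1$, radial Fourier inversion reduces this to the inequality $\mathbb E[S_m(Z)\sin RZ]\ge0$ for $R\ge0$ and odd $m\le N+1$. Here $Z$ is a centered Gaussian variable of variance $v=1/(2N)$. Completing the square gives
$$\mathbb E[S_m(Z)\sin RZ]=e^{-vR^2/2}\sum_{k\text{ odd}}b_k\frac{(vR)^k}{k!},\qquad b_k=(-1)^{(k-1)/2}\,\mathbb E\,S_m^{(k)}(Z).$$
Differentiate Chebyshev's equation $(1-x^2)S_m''-xS_m'+m^2S_m=0$ a total of $k$ times and take expectations. Gaussian integration by parts yields
$$(m^2-k^2)\,b_k=\Big(1-\frac{k+1}{N}\Big)b_{k+2}+v^2b_{k+4}.$$
As $b_m>0$, downward induction gives $b_k\ge0$ for all $k$. This proves the claim.

Let $Y$ be the projection of such a random vector onto a plane. Let $X$ be the sum of $Y$ and an independent uniform point of the disc of radius $N/2$. Denote the density of $|X|$ by $\rho_0$. The entire function $F_0(z)=\mathbb E\,J_0(|X|z)$ has $F_*$ as a factor, so $F_0(x_s)=0$.

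Since $F_*(r/N)\to(\sin r)/r$, the law of $Y/N$ tends to the projection of the uniform law on the unit sphere. The support of this limit is the whole unit disc. Hence $X$ has density at least $c/N^2$ on the disc of radius $1.4N$, and
$$\rho_0(\tau)\ge c\tau/N^2\qquad(0\le\tau\le1.4N).\tag{8}$$
Equation (4) gives $F_0(0.01i)\le e^{0.0151N}$. Also $J_0(iw)\ge ce^{0.99w}$ for $w\ge0$, so $\mathbb E\,e^{0.0099|X|}\le Ce^{0.0151N}$. Because $0.0099\times1.55>0.0151$, for all small $\beta$ we have
$$\int_{1.55N}^\infty e^{\beta\tau}\rho_0(\tau)\,d\tau\le e^{-cN}.\tag{9}$$

*Second, we make the solution exact, allowing a small negative part.* To gain a positive margin near $\tau=0$, put $q(\tau)=N^{-3}e^{-\tau^2/N}\cos3\tau$. Let $\rho$ be the restriction of $\rho_0+q$ to $[0,1.55N]$. By Eq. (8), $\rho\ge cN^{-3}$ on $[0,1.4N]$, and $\rho\ge-e^{-N}$ elsewhere.

The function $W=G_\rho-F_0$ is bounded by $e^{KN}$ on $|z|\le4$, with $K$ absolute. Moreover $\|W\|_\beta\le e^{-cN}$ for all small $\beta$, with $c$ independent of $\beta$. To see this, consider its three parts.

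1. The tail of $\rho_0$ contributes at most the integral in Eq. (9).
2. The tail of $q$ is exponentially small, even with the weight $e^{\beta\tau}$. The cosine transform of $q$ is at most a constant times $|e^{-N(z-3)^2/4}|+|e^{-N(z+3)^2/4}|$, which is exponentially small on $\Omega_\beta$. The operator $B$ does not increase $\|\cdot\|_\beta$.
3. The remaining part is $(B-B_\infty)\varphi$, where $\varphi$ is the cosine transform of the truncated $\rho_0$. Since $|\varphi(w)|\le e^{1.55N|\operatorname{Im}w|}$, Eq. (5) bounds it by
$$C\exp\Big(N\big[-2\alpha+1.55\big(\beta\cosh\alpha+(\tfrac54+\beta)\sinh\alpha\big)\big]\Big).$$
As $1.55\times\frac54<2$, the exponent is negative for a small fixed $\alpha$ and all small $\beta$.

Apply Lemma 2 to $W$ with a small $\beta$, and subtract the correction from $\rho$. We obtain $\rho_1$, supported in $[0,C_1N]$, with $G_{\rho_1}(x_s)=0$ and
$$\rho_1\ge N^{-4}\ \text{ on }[0,1.4N],\qquad\rho_1\ge-e^{-c_1N}\ \text{ everywhere}.\tag{10}$$
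Here $c_1>0$ is absolute.

*Finally, we cover the negative part with a second exact solution.* Consider the wide Gaussian $q_\varepsilon(\tau)=2\sqrt{\varepsilon/(\pi N)}\,e^{-\varepsilon\tau^2/N}$, for which
$$G_{q_\varepsilon}(z)=\frac1N\sum_ke^{-\Lambda_kz^2},\qquad\Lambda_k=\frac{Ny_k^2}{4\varepsilon}.$$
Put $K_2=\max(120,4K_0+12)$. Let $r_s\in[0,1]$ be the contribution at $x_s$ of the terms with $\Lambda_k>K_2N$. Then $r_s\le\sigma$ when $x_s>1/2$. Define
$$F(z)=\frac1N\sum_{\Lambda_k\le K_2N}e^{-\Lambda_kz^2}+\sum_{x_s\le1/2}r_s\big[\ell_s(z)+\ell_s(-z)\big],\qquad\ell_s(z)=\frac{S(z)\,e^{-K_2N(z-x_s)^2}}{S'(x_s)(z-x_s)}.$$
By construction, $|F(x_s)-G_{q_\varepsilon}(x_s)|\le\sigma$ for $1\le s\le n$.

The numerator of $\ell_s(x+iy)$ has modulus at most $\exp(1.25(N+1)|y|+K_2Ny^2)$. This follows from Eq. (4), using $(|x|-\frac12)^2\ge|x|/60$ when $|x|\ge0.6$. The denominator has modulus at least one outside the disc $|z-x_s|<1/N$, and inside it we use the maximum principle. Hence
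$$\|F\|_\beta\le CN\exp(1.25\beta N+K_2\beta^2N),$$
and $|F|\le e^{KN}$ on $|z|\le4$. These bounds do not depend on $\varepsilon$. We use the same absolute $K$ for $W$ and $F$, so the constants $A$ and $C_1$ are the same as well.

Now choose three constants in order.

1. Take $\beta<c_1/3$ so small that Lemma 2, applied to $F$, gives a correction with $|d(\tau)|\le e^{\beta(1.3N-\tau)}+e^{-N}$.
2. Take $\varepsilon<\beta/(20C_1^2)$.
3. Take $C_2\ge C_1$ so that $q_\varepsilon$ has mass at most $\sigma$ beyond $C_2N$.

Truncate $q_\varepsilon$ at $C_2N$, subtract $d$, and remove the remaining error of at most $2\sigma$ by Lemma 1. The result $\rho_2$ has $G_{\rho_2}(x_s)=0$ and
$$|\rho_2|\le e^{1.4\beta N}\ \text{ on }[0,1.4N],\qquad\rho_2\ge e^{-\beta N}\ \text{ on }[1.4N,C_1N],\qquad\rho_2\ge0\ \text{ beyond}.\tag{11}$$
The middle bound holds because $q_\varepsilon\ge cN^{-1/2}e^{-\beta N/20}$ there, while $|d|\le2e^{-\beta N/10}$.

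By Eqs. (10) and (11), the function $\rho_1+e^{-2\beta N}\rho_2$ is nonnegative, nonzero and supported in $[0,C_2N]$. After normalization it is a density for $\tau=4t$ that gives exact uniformity. Thus $T_N\le C_2N/4$, and part (a) is proved.

## IV. Even Circles without Flux

This section proves part (b).

### A. Linear time is impossible

Fix $0<\delta<1/3$, and suppose that a random $\tau\le L=4N^{4/3-\delta}$ gives uniformity. The two wave fronts meet at node $N/2$ when $\tau$ is an odd multiple of $N$. We show that the high Fourier modes force $\tau$ to avoid these times, and that the low modes then cannot vanish.

Call a quantity *negligible* if it is $O(N^{-a})$ for every $a$, uniformly in $\tau\le L$. Put
$$\eta=\Big(\frac{N}{100L}\Big)^2,\qquad\theta_0=N^{-\delta}\sqrt\eta .$$
Then $N\eta^{3/2}\ge cN^{3\delta}$ and $N\eta\theta_0\ge cN^{2\delta}$. We will use the standard bound
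$$|J_\nu(y)|\le\frac{(|y|/2)^\nu}{\nu!}\le(e/4)^\nu\qquad(|y|\le\nu/2).\tag{12}$$
Fix a smooth even $\kappa_0$, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Define
$$\kappa(\theta)=\kappa_0(\theta/\theta_0),\qquad Q_\nu(y)=\frac1{2\pi}\int\kappa(\theta)\,e^{i(y\sin\theta-\nu\theta)}d\theta .$$

**Lemma 3.** *Let $\nu\ge N$ and $\Delta=\eta\nu$.*

(i) *If $|y-\nu|\ge c\Delta$, then $Q_\nu(y)$ and $Q_\nu''(y)$ are $O\big((N^{2\delta}\nu/N)^{-a}\big)$ for every $a$.*

(ii) *If $f$ is supported in $|y-\nu|\le C\Delta$ and $|f^{(k)}|\le C_k\Delta^{-k}$ for all $k\ge0$, then $\int fQ_\nu=f(\nu)+O(N^{-4\delta})$.*

*Proof.* (i) With $\theta=\theta_0u$, the phase is $\theta_0(y-\nu)(u+r(u))$. On $[-1,1]$, every derivative of $r$ is $O(|y|\theta_0^2/|y-\nu|)=O(N^{-2\delta})$. Integrate by parts repeatedly, using $\theta_0|y-\nu|\ge cN^{2\delta}\nu/N$.

(ii) Put $\tilde f(x)=\int f(\nu+y)e^{ixy}dy$, so that $|\tilde f(x)|\le C\Delta(1+\Delta|x|)^{-5}$. The substitution $x=\sin\theta$ gives $\int fQ_\nu=(2\pi)^{-1}\int\mu\tilde f$, where
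$$\mu(x)=\kappa(\arcsin x)(1-x^2)^{-1/2}e^{i\nu(x-\arcsin x)},$$
extended by zero. Since $|\mu(x)-1|\le C(x^2/\theta_0^2+\nu|x|^3)$, the difference from $f(\nu)$ is $O\big((\Delta\theta_0)^{-2}+\nu\Delta^{-3}\big)=O(N^{-4\delta})$. ∎

*First, we use the high modes.* By Eqs. (1) and (3), the real functions $G_\pm(x)=\mathbb E\,g_\pm(\tau x)$ satisfy $|G_\pm^{(k)}|\le L^k$. Since $x_s=\cos(\pi(n-s)/N)$, each of them has at least $k=\lceil N\sqrt\eta/5\rceil$ zeros in $[1-\eta,1]$. The remainder formula for polynomial interpolation gives
$$|G_\pm(x)|\le\frac{(2\eta L)^k}{k!}\le(e/10)^k\qquad(|x-1|\le\eta).$$
Here $k\ge cN^{2/3}$. Subtracting the two functions, we find that
$$\mathbb E\sum_{m>0\text{ odd}}J_{mN}(\tau x)\quad\text{is negligible for }|x-1|\le\eta.\tag{13}$$

*Second, we exclude the meeting times.* Let $E_a$ be the event that $|mN-\tau|\le a\eta\tau$ for some odd $m>0$. There is at most one such $m$ when $a\le1$, since $\eta L<N$.

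Fix $\frac12\le a<a'\le1$. Choose a smooth $\phi\ge0$, equal to one on $[-a,a]$, with compact support in $(-a',a')$. Integrate Eq. (13) against $\phi((x-1)/\eta)$. By Eq. (12), the terms with $\nu=mN>4\tau$ have a negligible sum. Each other term equals
$$\frac1\tau\int f(y)J_\nu(y)\,dy,\qquad f(y)=\phi\Big(\frac{y-\tau}{\eta\tau}\Big).$$

In $J_\nu(y)=(2\pi)^{-1}\int_{-\pi/2}^{3\pi/2}e^{i(y\sin\theta-\nu\theta)}d\theta$, split the integral with the cutoffs $\kappa(\theta)$ and $\kappa(\theta-\pi)$. They contribute $Q_\nu(y)$ and $Q_\nu(-y)$, and the latter is negligible by Lemma 3(i). In the remainder $|\sin\theta|\ge\theta_0/4$. There the Fourier transform of $f$ is negligible, because $\eta\tau\theta_0\ge cN^{2\delta}$. So we may replace $J_\nu$ by $Q_\nu$.

If $|\nu-\tau|>a'\eta\tau$, then $\int fQ_\nu$ is negligible by Lemma 3(i). Otherwise it equals $f(\nu)+O(N^{-4\delta})$ by Lemma 3(ii). Therefore
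$$\mathbb E[\tau^{-1}1_{E_a}]\le CN^{-4\delta}\,\mathbb E[\tau^{-1}1_{E_{a'}}]+\text{negligible}.$$
We can iterate this along any fixed number of values between $\frac12$ and $1$. Since $\tau\le L$, it follows that $\Pr(E_{1/2})$ is negligible.

*Finally, we use the low modes.* Let $\varrho_\tau$ be the arcsine law on $[-\tau,\tau]$, with density $\varrho_\tau(y)=1/(\pi\sqrt{\tau^2-y^2})$ when $\tau>0$. Its Fourier transform is $J_0(\tau x)$. For $p=0,2$, Poisson summation gives
$$\Sigma_p:=\sum_{s\in\mathbb Z}(-1)^s\kappa\Big(\frac{\pi s}N\Big)(ix_s)^pJ_0(\tau x_s)=4N\sum_{m>0\text{ odd}}\int Q^{(p)}_{mN}\,d\varrho_\tau.\tag{14}$$
In the sum on the left $\tau|x_s|\le N/100$, so Eqs. (3) and (12) allow us to replace $J_0(\tau x_s)$ by $\hat P_s$. Uniformity then implies that
$$\mathbb E\,\Sigma_0-1\quad\text{and}\quad\mathbb E\,\Sigma_2\quad\text{are negligible}.\tag{15}$$
Since $|\Sigma_p|\le CN$, we may discard the event $E_{1/2}$.

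Consider a term on the right of Eq. (14), with $\nu=mN$ and $\Delta=\eta\nu$. If $\nu>\tau$, then $\nu-\tau\ge\Delta/4$. These terms have a negligible sum by Lemma 3(i).

If $\nu<\tau$, then $\tau-\nu\ge\Delta/2$. Take the cutoff $\zeta(y)=\kappa_0(4(y-\nu)/\Delta)$. Two integrations by parts, with Lemma 3(i) applied wherever $\zeta$ is not locally equal to one, give
$$\int Q_\nu''\,d\varrho_\tau=\int Q_\nu\,\zeta\varrho_\tau''\,dy+\text{negligible},\qquad\varrho_\tau''(y)=\frac{\tau^2+2y^2}{\pi(\tau^2-y^2)^{5/2}}.$$
Cauchy's estimates on discs of radius $(\tau-\nu)/4$ show that $\zeta\varrho_\tau''/\varrho_\tau''(\nu)$ satisfies the hypothesis of Lemma 3(ii). So, up to a negligible error, this term is at least $\varrho_\tau''(\nu)/2\ge1/(2\pi L^3)$.

The second statement in Eq. (15) now shows that $\Pr(\tau>N)$ is negligible. But $\Sigma_0$ is negligible whenever $\tau<N$ and $E_{1/2}$ fails. Hence $\mathbb E\,\Sigma_0$ is negligible, contradicting the first statement. This proves $T_N\ge N^{4/3-\delta}$.

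### B. A finite time suffices

Suppose that $T_N=\infty$. Then the uniform vector lies outside the convex hull of the vectors $P(t)$, all of which satisfy $P_{-j}=P_j$. Separation gives a real even vector $h$ with $\sum h_j=0$, $\sum h_j^2=1$ and
$$R(t):=N\sum_jh_jP_j(t)\ge0\qquad(t\ge0).$$
Write $z_k=e^{it\lambda_k}$, so that $z_{-k}=z_k$ and $\bar z_k=z_{k+N/2}$. Then
$$R=R_a:=\frac1N\sum_{k,l}a(k-l)z_k\bar z_l,\qquad a(s)=\sum_jh_j\omega^{-js}.$$
Here $a$ is real and even, $a(0)=0$, and $\|a\|^2=\sum_s a(s)^2=N$. All moments below refer to the long-time average $\langle\cdot\rangle$. Direct calculation gives $\langle R\rangle=h_0+h_{N/2}=:b$. We show that $b\ge c$, and then that $b\le CN^{-1/2}$.

*First, we find independent blocks.* Mann's theorem [15] states that if $r$ roots of unity have sum zero and no proper nonempty subsum vanishes, then the orders of their ratios divide the product of the primes up to $r$.

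Let $\Gamma\subset\mathbb Z_N$ be the subgroup of elements whose order divides the product of the primes up to $20$. It has bounded size and contains $N/2$. Call the sets $(k+\Gamma)\cup(-k+\Gamma)$ *blocks*. Call $k$ *special* if $2k\in\Gamma$. There are $O(1)$ special indices, and $\lambda_k\ne0$ for all the others.

The average of a product of the $z_k$ is one if the corresponding numbers $\lambda_k=\omega^k+\omega^{-k}$ have sum zero, and is zero otherwise. For at most ten factors, Mann's theorem shows that such a sum vanishes only if its part in each coset of $\Gamma$ vanishes. So, for moments of order at most ten, we may treat different blocks as independent.

*Second, we bound $b$ from below.* For any real even $a$, split $R_a-\langle R_a\rangle$ into two parts. One is a sum of independent centered terms, one per block. The other is a bilinear form in centered variables from distinct blocks. Burkholder's inequality [16] gives $\|\sum d_i\|_4^2\le C\sum\|d_i\|_4^2$ for martingale differences. Apply it once to the first part and twice to the second. Since the squared coefficients of $R_a$ have sum $\|a\|^2/N$, we get
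$$\|R_a-\langle R_a\rangle\|_4\le C\|a\|/\sqrt N.\tag{16}$$

For a lower bound on the variance, write $a=a'+a''$, with $a'$ supported on $\Gamma$ and $a''$ off it.

Let $k,l$ be nonspecial and in different blocks. By blockwise vanishing, the frequency $\lambda_k-\lambda_l$ arises from exactly the eight pairs $(\pm k,\pm l)$ and $(N/2\pm l,N/2\pm k)$. Its coefficient in $R$ is $4[a''(k-l)+a''(k+l)]/N$. The square of the bracket, summed over all pairs $k,l$, is at least $2N\|a''\|^2$, because
$$\sum_{k,l}a''(k-l)a''(k+l)=2\Big(\sum_{s\text{ even}}a''(s)\Big)^2+2\Big(\sum_{s\text{ odd}}a''(s)\Big)^2\ge0 .$$
Pairs in one block or with a special index contribute only $O(\|a''\|^2)=O(N)$. Parseval's identity therefore gives
$$\operatorname{Var}R\ge4\|a''\|^2/N-O(1/N).\tag{17}$$

Next let $k$ be nonspecial and $0\ne k-l\in\Gamma$. Suppose that a pair $k',l'$ with $k'-l'\in\Gamma$ has the same frequency. The part of this relation in $k+\Gamma$ reads $\omega^k-\omega^l=\omega^{\pm k'}-\omega^{\pm l'}$, with equal signs. Comparing moduli gives $k'-l'=\pm(k-l)$. So these terms of $R_{a'}$ have equal coefficients and do not cancel, and
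$$\operatorname{Var}R_{a'}\ge\|a'\|^2/(2N).\tag{18}$$

If $\|a''\|^2/N$ exceeds a small constant, use Eq. (17). Otherwise use Eq. (18), with Eq. (16) applied to $a''$. In both cases $\langle R^2\rangle\ge c$. Equation (16) also gives $\langle R^4\rangle\le C$. Since $R\ge0$, Hölder's inequality $\langle R^2\rangle\le\langle R\rangle^{2/3}\langle R^4\rangle^{1/3}$ yields
$$b\ge c>0.\tag{19}$$

*Finally, we favor the times at which nodes $0$ and $N/2$ are nearly empty.* The variables $X_j=i^{-j}\sqrt N\,\psi_j$, $0\le j<N$, are real, and $R=\sum h_jX_j^2$. Each $X_j$ is a sum of block contributions of size $O(N^{-1/2})$. The means are $O(N^{-1/2})$, and the joint cumulants of order $r\ge3$ are $O(N^{1-r/2})$. Also
$$N\langle\psi_j\bar\psi_{j'}\rangle=\delta_{j,j'}+\delta_{j,-j'}+O(1/N).$$

In the cumulant expansion of a moment of even order, factors of odd order occur in pairs. Take any $j\ne0,N/2$. The joint moments of $X_0,X_{N/2},X_j$ of even order at most ten therefore agree with those of independent centered Gaussians of variances $2,2,1$, up to an error $O(1/N)$ that is uniform in $j$.

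Put $V=(X_0^2+X_{N/2}^2)/4$ and $w=(V^2-8V+12)^2$. In the Gaussian model $V$ is exponential with mean one, so $\mathbb E\,w=56$ and $\mathbb E\,wV=24$. Hence
$$\langle wX_j^2\rangle=\begin{cases}48+O(1/N),&j=0,\ N/2,\\56+O(1/N),&\text{otherwise}.\end{cases}$$
Using $\sum h_j=0$ and $\sum|h_j|\le\sqrt N$, we obtain
$$0\le\langle wR\rangle=-8b+O(N^{-1/2}).$$
This contradicts Eq. (19) for large $N$, and part (b) is proved.

## V. Conclusion

We have extended the exact uniformity of the four-node quantum walk to every sufficiently large circle. The Hamiltonian is unchanged and the particle is measured once, at a time drawn from at most $\lfloor N/2\rfloor+1$ values. On odd circles the required window is $\Theta(N)$, whereas the classical walk needs a time of order $N^2$ even for approximate uniformity. On even circles the window is at least $N^{4/3-o(1)}$, and a flux $\pi/2$ reduces it to $\Theta(N)$.

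We have not computed the upper constant or the size beyond which the theorem applies. It remains open whether every small circle admits exact sampling, and whether $4/3$ is the true exponent for even circles.
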